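\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lat}{\mathcal L}
\newcommand{\Env}{\mathsf E}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\wh}{\widehat}
\newcommand{\op}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Composite Quantum Logics: Enveloping Rings and the Hilbert Tensor Product}
\vskip4mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We regard an orthomodular lattice as a partial ring. When every finite subset commutes with a copy of $\mathrm{MO}_2$, we prove a \emph{saturation} property and recover the lattice as the projections of its \emph{enveloping ring}, which is a Rickart $*$-ring. We apply this to the tensor product problem of quantum logic. For separable infinite-dimensional complex Hilbert spaces $H$ and $K$, the $\sigma$-complete orthomodular lattice freely generated by commuting copies of $\Lat(H)$ and $\Lat(K)$ is $\Lat(H\otimes K)\times\Lat(\bar H\otimes K)$. Nothing is assumed about atoms, states or the covering law. We also show that every non-Boolean class of orthomodular lattices closed under composites consists of lattices of projections in $*$-rings.
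\end{abstract}

\tableofcontents

\section{Introduction}

This paper relates to two lines of work. One is the study of partial algebras by Hermida and Mateus \cite{HM}, which grew out of Freyd's paracategories. A partial algebra has an \emph{envelope}: the free algebra, with each formal expression identified with its value whenever it has one. They show that the partial algebra can be read back from its envelope exactly when it is \emph{saturated}, meaning that having a value does not depend on how an expression is grouped.

The other is the \emph{tensor product problem} of quantum logic. There a system is described by an orthomodular lattice, such as the lattice $\Lat(H)$ of closed subspaces of a Hilbert space. A composite of two systems is an orthomodular lattice containing commuting copies of both. Two questions go back to the 1970s:
\begin{itemize}
\item Must a composite of $\Lat(H)$ and $\Lat(K)$ be given by the Hilbert tensor product?
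\item Which orthomodular lattices can be composed at all?
\end{itemize}

Matolcsi \cite{Ma} and Aerts and Daubechies \cite{AD} answered the first question \emph{assuming that the composite is itself a Hilbert lattice}. They found two solutions, $H\otimes K$ and $\bar H\otimes K$. Related treatments \cite{Ze,Pu} also put hypotheses on the composite, concerning its atoms, its states or its Hilbert space form. Kochen \cite{Ko} showed that $\Lat(H\otimes K)$ is generated by its two factors. Abramsky and Barbosa \cite{AB}, working with partial Boolean algebras, ask for a purely logical account of the \emph{relations} among these generators.

On the second question, Foulis and Randall \cite{FR} and Aerts \cite{Ae} showed that natural product constructions lead out of the orthomodular lattices, and Foulis and Bennett \cite{FB} moved to the wider class of orthoalgebras. As Wilce \cite{Wi} points out, this leaves open the possibility of smaller classes of lattices with a good product. To our knowledge, neither question has been answered for composites that are merely orthomodular.

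Our starting point is the observation of Kochen and Specker \cite{KS} that a quantum logic is a partial ring: orthogonal elements can be added, and commuting elements multiplied. Foulis \cite{Fo} made the multiplication total by composing Sasaki maps. Total addition is impossible in general, since some orthomodular lattices carry no non-zero group-valued measure \cite{Na}. We show that spare two-level systems supply it. A formal sum of products can be laid out on orthogonal branches of such systems, which turns it into one composite of Sasaki maps (\S\ref{sec:placements}). This device imitates the `linear combination of unitaries' of quantum computing \cite{CW}.

The crucial step is saturation: the outcome does not depend on the layout (\S\ref{sec:saturation}). The enveloping ring then recovers the lattice (Theorem \ref{thm:envelope}). This resembles the scheme of \cite{HM}, whose terminology we borrow, but we prove what we need directly. Unlike von Neumann's coordinatisation \cite{vN}, the argument does not use modularity. It is closer in spirit to Hanche-Olsen's theorem \cite{HO} that a suitable tensor product with $M_2(\C)$ forces a JB-algebra to come from a $C^*$-algebra.

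In \S\ref{sec:which} we turn to the second question. We show that closure under composites forces a ring, and we characterise the lattices that compose with all finite-dimensional Hilbert lattices (Theorem \ref{thm:which}). Our main result (Theorem \ref{thm:hilbert}) answers the first question positively for separable infinite-dimensional spaces, with $\sigma$-complete composites and maps preserving countable joins. In finite dimensions the answer is negative (Example \ref{ex:composites}.3). Notation and standard facts are collected in Appendix \ref{app}.

\section{Composites of quantum logics}

We abbreviate `orthomodular lattice' to OML. Homomorphisms preserve $\vee$, $\wedge$, $'$, $0$ and $1$, and $\sigma$-homomorphisms also preserve countable joins.

\begin{definition}
A \textbf{composite} of non-trivial OMLs $L$ and $N$ is an OML $M$ with homomorphisms $\alpha:L\to M$ and $\beta:N\to M$ such that
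\begin{enumerate}
\item every $\alpha(p)$ commutes with every $\beta(q)$;
\item $\alpha(p)\wedge\beta(q)\neq0$ whenever $p\neq 0$ and $q\neq0$.
\end{enumerate}
A class of non-trivial OMLs is \textbf{closed under composites} if any two members have a composite in the class.
\end{definition}

\begin{examples}\label{ex:composites}
\mbox{}
\begin{enumerate}
\item Let $H,K$ be complex Hilbert spaces. The conjugate space $\bar H$ has the same closed subspaces as $H$. Hence $\Lat(H\otimes K)$, $\Lat(\bar H\otimes K)$ and their product are all composites of $\Lat(H)$ and $\Lat(K)$. In the product we write
\[P\boxtimes Q=(P\otimes Q,\ \bar P\otimes Q),\]
and we let a vector stand for the line it spans.

\item Let $F$ be $\R$ or $\C$. Let $R\ne0$ be a $*$-algebra over $F$ such that $R$ and $M_n(R)$ are Rickart $*$-rings. The inclusions of $R$ and $M_n(F)$ in $M_n(R)=R\otimes_F M_n(F)$ preserve right projections. So $\Proj\,M_n(R)$ is a composite of $\Proj\,R$ and $\Lat(F^n)$.

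\item Let $m,n\geq2$ and $D=\C((\varepsilon))$, with conjugation acting on coefficients. The standard form on $D^m\otimes D^n$ is anisotropic, as one sees from leading terms. Its subspaces therefore form a complete OML. Take a non-zero derivation $\partial$ of $\R$, extend it to $\C$, and put $\theta=\exp(\varepsilon\partial):\C\to D$. Extend scalars along the inclusion in the first factor and along $\theta$ in the second. This gives a composite of $\Lat(\C^m)$ and $\Lat(\C^n)$.

Let $(a_i)$ and $(b_j)$ be the standard bases. For real $\lambda$, both Hilbert tensor products satisfy
\[(a_1+\lambda a_2)\boxtimes(\lambda b_1-b_2)\ \leq\ (a_1\boxtimes b_2)\vee(a_2\boxtimes b_1)\vee\big((a_1+a_2)\boxtimes(b_1-b_2)\big).\]
In the new composite, the vector on the left has coefficients $\theta(\lambda)$ and $-\lambda$ at $a_1\otimes b_1$ and $a_2\otimes b_2$. So the inequality fails whenever $\partial\lambda\neq0$. Thus a composite of finite-dimensional Hilbert lattices need not come from a Hilbert tensor product.
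\end{enumerate}
\end{examples}

\section{Partial rings and saturation}

Fix an OML $M$. We write $\wh a$ for the Sasaki map $x\mapsto a\wedge(a'\vee x)$, and use the rules (S1)--(S4) of \S\ref{app:sasaki} throughout.

\subsection{Qubits and registers}

\begin{definition}
A \textbf{qubit} in $M$ is a pair $(e,r)$ with
\[e\wedge r=e\wedge r'=e'\wedge r=e'\wedge r'=0.\]
A \textbf{register} is a finite family $(e_j,r_j)_{j\in J}$ of qubits in which elements with different indices commute. An element \emph{commutes with $J$} if it commutes with all $e_j$ and $r_j$. The lattice $M$ is \textbf{stable} if every finite subset of $M$ commutes with some qubit.
\end{definition}

In a non-trivial OML a qubit generates the six-element lattice $\mathrm{MO}_2$. In a stable OML, by iteration, every finite set commutes with registers of every length. For a register $J$ put
\[e_J=\bigwedge_j e_j,\qquad \bar e_J=\bigwedge_j e_j',\qquad X_j=\wh{e_j'}\,\wh{r_j}\,\wh{e_j},\]
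\[X_J=\prod_jX_j,\qquad \Theta_J=\prod_j(\mathrm{id}\vee X_j).\]
The qubit equations give $X_j(e_j)=e_j'$ and $\supp X_j=e_j$, so $\supp X_J=e_J$. Since $\wh{e_j'}\,\wh{e_j}=0$, rule (S3) gives
\begin{equation}\label{eq:flip}
X_j=\wh{e_j'}\,\wh{r_j'}\,\wh{e_j}.
\end{equation}

\begin{lemma}[Discarding a register]\label{lem:discard}
The map $\Theta_J$ preserves joins, and $\Theta_J(a\wedge e_J)=a$ whenever $a$ commutes with $J$.
\end{lemma}
\begin{proof}
The first claim follows from (S1). If $c$ commutes with the $j$-th qubit, then $X_j(c\wedge e_j)=\wh c\,X_j(e_j)=c\wedge e_j'$. Hence $(\mathrm{id}\vee X_j)(c\wedge e_j)=c$. Apply this to one qubit after another.
\end{proof}

\subsection{Placements}\label{sec:placements}

Let $TM$ be the free unital ring on symbols $[p]$, $p\in M$. Its elements are integer combinations of \emph{words} $w=[p_1]\cdots[p_n]$, and reversal of words is an involution $*$. We put $\wh w=\wh{p_1}\cdots\wh{p_n}$.

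Let $J$ be a register. A \emph{vertex} is an element $\sigma$ of the cube $\{0,1\}^J$, and its sign is $\mathrm{sgn}\,\sigma=(-1)^{\sum_j\sigma_j}$. Put
\[r_\sigma=\bigwedge_{\sigma_j=0}r_j\wedge\bigwedge_{\sigma_j=1}r_j',\qquad r_A=\bigvee_{\sigma\in A}r_\sigma\quad\text{for a set $A$ of vertices}.\]
The $r_\sigma$ are pairwise orthogonal, with join $1$. For a word $w=[p_1]\cdots[p_n]$ whose letters commute with $J$, put
\[w^\sigma=\wh{p_1\vee r_\sigma'}\cdots\wh{p_n\vee r_\sigma'}.\]
Intuitively, $w^\sigma$ applies $w$ on the branch $\sigma$ and does nothing elsewhere. If $\sigma\neq\tau$, then $p\vee r_\sigma'$ and $q\vee r_\tau'$ have orthogonal complements, so they commute. Thus factors belonging to different vertices commute. All factors commute with every $\wh{r_A}$.

\begin{definition}
A \textbf{placement} $f$ on $J$ assigns to each vertex in a set $A$ a word whose letters commute with $J$. Its \textbf{value} and its \textbf{operator} are
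\[|f|=\sum_{\sigma\in A}\mathrm{sgn}(\sigma)\,f(\sigma)\in TM,\qquad
\op f=\wh{\bar e_J}\;\Big(\wh{r_A}\prod_{\sigma\in A}f(\sigma)^\sigma\Big)\;\wh{e_J}.\]
Placements $f$ on $J$ and $g$ on $K$ are \textbf{independent} if $J\sqcup K$ is a register commuting with the letters of both. Their product is then the placement on $J\sqcup K$ given by $(f\cdot g)(\sigma,\tau)=f(\sigma)g(\tau)$.
\end{definition}

Clearly $|f\cdot g|=|f|\,|g|$. Let $1_J$ be the placement consisting of the empty word at the vertex $0$. It has value $1$ and operator $X_J$. For a single qubit $k$, let $-1_k$ consist of the empty word at the vertex $1$. It has value $-1$ and, by (\ref{eq:flip}), operator $X_k$.

\begin{lemma}\label{lem:calculus}
Let $f$ be a placement on $J$ with domain $A$.
\begin{enumerate}
\item If $A=A_1\sqcup A_2$, then each of $\op f$, $\op{f|_{A_1}}$, $\op{f|_{A_2}}$ lies below the join of the other two.
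\item If $f$ is constant, equal to $w$, then $\op f=\wh w\;\wh{\bar e_J}\,\wh{r_A}\,\wh{e_J}$.
\item If $f$ and $g$ are independent, then $\op{f\cdot g}=\op f\op g$.
\item $\op f^*$ is the operator of a placement of value $|f|^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $C(f)$ for the bracketed factor of $\op f$.

\noindent\underline{(1)} If $\sigma\notin A_i$ then $r_{A_i}\leq p\vee r_\sigma'$, so $\wh{r_{A_i}}$ absorbs $f(\sigma)^\sigma$. Thus $C(f|_{A_i})=\wh{r_{A_i}}\,C(f)$. Now apply (S3) to $r_A=r_{A_1}\vee r_{A_2}$.

\noindent\underline{(2)} A letter $p$ and the $r_j$ generate a Boolean algebra, so by (S2)
\begin{equation}\label{eq:collect}
\prod_{\sigma\in A}\wh{p\vee r_\sigma'}=\wh{p\vee r_A'},\qquad \wh{r_A}\,\wh{p\vee r_A'}=\wh{r_A}\,\wh p .
\end{equation}
Collecting the factors letter by letter gives $C(f)=\wh{r_A}\,\wh w$. Finally, $\wh w$ commutes with $\wh{r_A}$ and $\wh{\bar e_J}$.

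\noindent\underline{(3)} Let $g$ be placed on $K$, with domain $B$. We have $r_{(\sigma,\tau)}=r_\sigma\wedge r_\tau$ and $r_{A\times B}=r_A\wedge r_B$. Factors at different vertices commute, so in $C(f\cdot g)$ we may move all factors coming from $f$ to the left of those coming from $g$.

Fix $\sigma$ and a letter $p$ of $f(\sigma)$. As in (\ref{eq:collect}), the product over $\tau\in B$ of the corresponding factors is the Sasaki map of $p\vee r_\sigma'\vee r_B'$. In the presence of $\wh{r_B}$ it may be replaced by that of $p\vee r_\sigma'$. The same applies to $g$, so $C(f\cdot g)=C(f)C(g)$. Since $\wh{e_J}$ commutes with $C(g)$, and $\wh{\bar e_K}$ with $C(f)$, the claim follows.

\noindent\underline{(4)} Reverse each word and replace each qubit $(e_j,r_j)$ by $(e_j',r_j)$.
\end{proof}

\subsection{Saturation}\label{sec:saturation}

One element of $TM$ can be placed in many ways, just as a string in a paracategory can be bracketed in many ways. We now show that the choice is immaterial.

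\begin{proposition}[Saturation]\label{prop:saturation}
Let $f$ and $g$ be placements on the same register $J$.
\begin{enumerate}
\item If $|f|=0$, then $\op f=0$.
\item If $|f|=|g|$, then $\op fX_k=\op gX_k$ for every qubit $k$ commuting with $J$ and with the letters of $f$ and $g$.
\end{enumerate}
\end{proposition}
\begin{proof}
\underline{(1)} Call a set $A$ of vertices \emph{null} if $\wh{\bar e_J}\,\wh{r_A}\,\wh{e_J}=0$. By (S3), disjoint unions of null sets are null, and so are differences of nested null sets.

An edge of the cube, say in direction $j$, is null. Indeed, $r_A$ then commutes with $e_j$, and $\wh{e_j'}\,\wh{e_j}=0$.

Let $\sigma$ and $\tau$ have opposite signs, and join them by a simple path. This path has an even number of vertices. Both its vertex set and its set of interior vertices are disjoint unions of edges, so $\{\sigma,\tau\}$ is null.

If $|f|=0$, the domain of $f$ splits into pairs of opposite signs, on each of which $f$ is constant. Lemma \ref{lem:calculus}.(1,2) gives $\op f=0$.

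\noindent\underline{(2)} The placements $f\cdot1_k$ and $g\cdot(-1_k)$ have disjoint domains, and their union has value $0$. By (1) and Lemma \ref{lem:calculus}.(1), their operators lie below each other. By Lemma \ref{lem:calculus}.(3), these operators are $\op fX_k$ and $\op gX_k$.
\end{proof}

For the rest of this section $M$ is stable. Then every $x\in TM$ is the value of a placement that uses only the letters of $x$. Its register can be chosen to commute with any given finite set. Saturation lets the support of $\op f$ descend from placements to their values.

\begin{proposition}[Descent of supports]\label{prop:descent}
For each $x\in TM$ there is a unique $\rho(x)\in M$ with the following property. For every placement $f$ of value $x$, on any register $J$,
\[\rho(x)\text{ commutes with }J\qquad\text{and}\qquad\supp\op f=\rho(x)\wedge e_J.\]
In particular, $\rho(x)=\Theta_J(\supp\op f)$.
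\end{proposition}
\begin{proof}
Let $f$ on $J$ and $g$ on $K$ be independent, both of value $x$. Put $s=\supp\op f$ and $t=\supp\op g$. The placements $f\cdot1_K$ and $1_J\cdot g$ have the same value. So, for a further qubit $k$ commuting with all the data,
\[\op fX_KX_k=X_J\op gX_k.\]
Take supports using (S4), and discard $k$ by Lemma \ref{lem:discard}. We get $s\wedge e_K=e_J\wedge t$.

Put $\rho=\Theta_K(t)$. It commutes with $J$, because $t$ and the qubits of $K$ do. Since $\Theta_K$ commutes with $\wh{e_J}$, and $s$ commutes with $K$,
\[\rho\wedge e_J=\Theta_K(e_J\wedge t)=\Theta_K(s\wedge e_K)=s.\]
Lemma \ref{lem:discard} now gives $\rho=\Theta_J(s)$.

Given any two placements of value $x$, there is a third that is independent of both. So they yield the same $\rho$.
\end{proof}

\begin{proposition}\label{prop:rho}
For $x,y\in TM$, words $w$ and $p\in M$:
\begin{enumerate}
\item $\rho(w)=\supp\,\wh w$; in particular $\rho([p])=p$.
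\item $\rho(0)=0$, $\rho(-x)=\rho(x)$ and $\rho(x+y)\leq\rho(x)\vee\rho(y)$.
\item $\rho(xy)=\rho([\rho(x)]\,y)$. Moreover $\rho(xy)=0$ if $\rho(x)=0$ or $\rho(y)=0$.
\item If $\rho(x)=0$, then $\rho(x^*)=0$.
\item $\rho([p]+[p']-1)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\underline{(1)} Place $w$ on the empty register.

\noindent\underline{(2)} For the first two claims, use the empty placement and $f\cdot(-1_k)$. For the third, place $x$ and $y$ on disjoint sets of vertices of one register $J$. Then apply Lemma \ref{lem:calculus}.(1), take supports, and apply $\Theta_J$.

\noindent\underline{(3)} Place $y$ as $g$, on a register $K$ commuting with $\rho(x)$ and with the letters of $x$. Place $x$ as $f$ on $J$, independently of $g$. Then
\[\rho(xy)\wedge e_K\wedge e_J=\supp(\op f\op g)=\op g^*(\rho(x)\wedge e_J)=\op g^*(\rho(x))\wedge e_J.\]
Discarding $J$ and then $K$, we obtain
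\[\rho(xy)=\Theta_K\big(\op g^*(\rho(x))\big).\]
The same computation applies with $[\rho(x)]$ in place of $x$, and gives the same result. The right-hand side vanishes if $\rho(x)=0$ or $\op g=0$.

\noindent\underline{(4)} Use Lemma \ref{lem:calculus}.(4) and the fact that $u=0$ iff $u^*=0$.

\noindent\underline{(5)} On two qubits, let $f(00)=[p]$, $f(11)=[p']$, and let $f(01)$ be the empty word. All factors of $C(f)$ come from one Boolean algebra, so $C(f)=\wh b$ with
\[b=(p\wedge r_{\{00,01\}})\vee(p'\wedge r_{\{01,11\}}).\]
This is an orthogonal join, and both sets of vertices are edges, hence null. By (S3), $\op f=0$.
\end{proof}

\subsection{The enveloping ring}

\begin{definition}
The \textbf{enveloping ring} of a stable OML $M$ is
\[\Env(M)=TM/\{x:\rho(x)=0\}.\]
\end{definition}

By Proposition \ref{prop:rho}.(2--4) we are dividing by a two-sided $*$-ideal. To compare with \cite{HM}, say that $x\in TM$ \emph{evaluates to} $p$ when $\rho(x-[p])=0$. This makes $M$ a partial algebra for the free ring monad, and $\Env(M)$ is obtained by identifying every expression with its evaluation.

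\begin{theorem}\label{thm:envelope}
If $M$ is stable, then $\Env(M)$ is a Rickart $*$-ring, and $p\mapsto[p]$ is an isomorphism $M\cong\Proj\,\Env(M)$.
\end{theorem}
\begin{proof}
We compute in $\Env(M)$. By Proposition \ref{prop:rho}.(1), $[p][q]=0$ iff $\wh p\,\wh q=0$, that is, iff $p\perp q$. By (5), $[p']=1-[p]$. Hence $[p]$ is a self-adjoint idempotent, and
\[[p]\leq[q]\iff[p][q']=0\iff p\leq q.\]
So $p\mapsto[p]$ is an order embedding that preserves complements.

By (3), $xy=0$ iff $[\rho(x)]y=0$. Thus the right annihilator of $x$ is generated by the projection $1-[\rho(x)]$, and $\Env(M)$ is Rickart. Two projections with the same right annihilator are equal, so every projection $x$ equals $[\rho(x)]$. The embedding is therefore onto.
\end{proof}

We identify $M$ with $\Proj\,\Env(M)$. Linear relations among projections are respected by the envelope, in the following sense.

\begin{proposition}[Linearity]\label{prop:linear}
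Let $B$ be a Rickart $*$-ring that is generated as a ring by its projections. Suppose that $\Proj\,B$ and $M$ are stable. Then every homomorphism $h:\Proj\,B\to M$ extends to a unital $*$-homomorphism $B\to\Env(M)$.
\end{proposition}
\begin{proof}
Let $\mathrm{ev}:T(\Proj\,B)\to B$ be evaluation, which is onto. Suppose $\mathrm{ev}(x)=0$, and let $f$ be a placement of value $x$ on a register $J$ of $\Proj\,B$. The product in $B$ of the projections that make up $\op f$ is
\[\bar e_J\Big(\sum_\sigma r_\sigma\,\mathrm{ev}f(\sigma)\Big)e_J=\mathrm{ev}(x)\prod_je_j'r_je_j=0,\]
because $e_j'r_j'e_j=-e_j'r_je_j$. Hence $\op f(1)=0$ in $\Proj\,B$ (\S\ref{app:rings}).

This is a lattice equation, so it is preserved by $h$. Moreover $h$ carries registers to registers. Thus $\rho(hx)=0$, and $[p]\mapsto[hp]$ factors through $B$.
\end{proof}

\section{Which lattices compose}\label{sec:which}

\begin{theorem}\label{thm:which}
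\mbox{}
\begin{enumerate}
\item Suppose a class of OMLs is closed under composites and has a non-Boolean member. Then each of its members embeds in the projection lattice of a Rickart $*$-ring.
\item Let $F$ be $\R$ or $\C$. A non-trivial OML $L$ has a composite with $\Lat(F^n)$ for every $n$ iff $L$ embeds in $\Proj\,R$ for some $*$-algebra $R$ over $F$ all of whose matrix rings $M_n(R)$ are Rickart $*$-rings.
\end{enumerate}
\end{theorem}
\begin{proof}
\underline{(1)} Let $a,b$ be non-commuting elements of a member $N$. Then
\[u=(a\vee b)\wedge(a\vee b')\wedge(a'\vee b)\wedge(a'\vee b')\]
is non-zero and commutes with $a$ and $b$. The pair $(a\wedge u,b\wedge u)$ is a qubit in $[0,u]$.

Given a member $L$, compose it with $N$ successively $k$ times. In the resulting lattice let $c_k$ be the meet of the $k$ copies of $u$. By the two conditions on composites, $p\mapsto p\wedge c_k$ embeds $L$ in $[0,c_k]$, where it commutes with a register of length $k$.

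A non-principal ultraproduct of these intervals contains $L$ and an infinite sequence of qubits, which commute with $L$ and with each other. The elements commuting with all but finitely many of these qubits form a stable subalgebra containing $L$. Apply Theorem \ref{thm:envelope}.

\noindent\underline{(2)} Sufficiency is Example \ref{ex:composites}.2. For necessity, let $U=\bigcup_kM_{k!}(F)$, with the unital embeddings $x\mapsto x\otimes1$. This Rickart $*$-ring is generated by its projections (\S\ref{app:hilbert}), and $\Proj\,U$ is stable.

Take a non-principal ultraproduct of composites of $L$ with the lattices $\Lat(F^{k!})$. It contains commuting copies of $L$ and $\Proj\,U$. The subalgebra $M$ that they generate is stable. By Proposition \ref{prop:linear} we get a unital $*$-homomorphism $\beta:U\to\Env(M)$.

Let $R$ be the commutant of $\beta(U)$. It is a Rickart $*$-algebra over $F$, and $L$ is a subalgebra of $\Proj\,R$. For each $n$, choose a unital copy of $M_n(F)$ in $U$, and let $U_n$ be its commutant in $U$. The commutant of $\beta(U_n)$ is Rickart. It contains the matrix units of $\beta(M_n(F))$, and their commutant within it is $R$. So it is $*$-isomorphic to $M_n(R)$.
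\end{proof}

\begin{remark}
An embedding in $\Proj\,R$ is in particular a non-zero measure with values in the additive group of $R$. So the lattice of \cite{Na} belongs to no class closed under composites.
\end{remark}

\section{The Hilbert tensor product revisited}\label{sec:hilbert}

\begin{theorem}\label{thm:hilbert}
Let $H$ and $K$ be separable infinite-dimensional complex Hilbert spaces, and let $M$ be a $\sigma$-complete OML. Let $\alpha:\Lat(H)\to M$ and $\beta:\Lat(K)\to M$ be $\sigma$-homomorphisms with commuting images. Then there is a unique $\sigma$-homomorphism
\[\Phi:\Lat(H\otimes K)\times\Lat(\bar H\otimes K)\longrightarrow M\]
such that $\Phi(P\boxtimes Q)=\alpha(P)\wedge\beta(Q)$ for all $P$ and $Q$.
\end{theorem}

The proof occupies \S\ref{sec:finite} and \S\ref{sec:limit}. Fix orthonormal bases $(a_i)_{i\geq1}$ of $H$ and $(b_j)_{j\geq1}$ of $K$. For $n\geq2$, let $H_n$ and $K_n$ be the spans of their first $n$ vectors, and put
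\[N_n=\Lat(H_n\otimes K_n)\times\Lat(\bar H_n\otimes K_n).\]

\subsection{Finite-dimensional parts}\label{sec:finite}

The following generation statement is of the kind found in \cite{Ma,AD,Ko}. We include a proof.

\begin{lemma}\label{lem:generate}
The OML $N_n$ is generated by the elements $P\boxtimes Q$ with $P\subseteq H_n$ and $Q\subseteq K_n$.
\end{lemma}
\begin{proof}
Let $N$ be the subalgebra they generate. It is closed under all joins, since $N_n$ has finite height. Identify $H_n$ with $K_n$ by means of the bases.

The vectors $a\otimes a$ span the symmetric tensors, and by polarisation the vectors $\bar a\otimes a$ span $\bar H_n\otimes K_n$. So $(\bigvee_aa\boxtimes a)'=(\Lambda,0)$, where $\Lambda$ is the space of antisymmetric tensors. If $a$ and $b$ are linearly independent, the Sasaki map of $a\boxtimes b$ sends $(\Lambda,0)$ to $(a\otimes b,0)$. These elements have join $(1,0)$. Hence $N$ contains all product lines of each of the two factors.

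Now let $v=\sum_i\lambda_i\,c_i\otimes d_i$ be a Schmidt decomposition of a non-zero vector in either factor, with $\lambda_i\ge0$ and $\lambda_1>0$. Then $v^\perp$ is spanned by the product vectors $c_i\otimes d_j$ for $i\neq j$ and $(c_1+c_i)\otimes(\lambda_id_1-\lambda_1d_i)$ for $i>1$. So $N$ contains every line.
\end{proof}

\begin{proposition}\label{prop:finite}
There is a unique homomorphism $\Phi_n:N_n\to[0,\alpha(H_n)\wedge\beta(K_n)]$ with $\Phi_n(P\boxtimes Q)=\alpha(P)\wedge\beta(Q)$.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:generate}. We prove existence in three steps.

\smallskip\noindent\underline{Passing to the envelope.}
Let $E=L^2(\{0,1\}^{\mathbb N})$, an infinite tensor product of copies of $\C^2$. For a Hilbert space $G$ put
\[\mathcal A(G)=\bigcup_kB(G)\otimes M_2(\C)^{\otimes k}\ \subseteq\ B(G\otimes E).\]
This Rickart $*$-ring is generated by its projections (\S\ref{app:hilbert}). These form a subalgebra of $\Lat(G\otimes E)$, which is stable because each slot $M_2(\C)$ contains a qubit.

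Let $(\epsilon_m)_{m\geq0}$ be the standard basis of $\ell^2$ and let $\xi\in E$ be a unit vector. Choose unitary identifications
\[H=H_n\otimes\ell^2\otimes E,\qquad K=K_n\otimes E,\]
under which the subspaces $H_n$ and $K_n$ become $H_n\otimes\epsilon_0\otimes\xi$ and $K_n\otimes\xi$. Fix a qubit in each slot of $H$. Let $M_0$ consist of the elements of $M$ that commute with the $\alpha$-images of all but finitely many of these qubits. It is a stable subalgebra, and it contains $\alpha(\Proj\,\mathcal A(H_n\otimes\ell^2))$ and the image of $\beta$. Proposition \ref{prop:linear} extends $\alpha$ and $\beta$ to unital $*$-homomorphisms
\[\alpha:\mathcal A(H_n\otimes\ell^2)\to\Env(M_0),\qquad\beta:\mathcal A(K_n)\to\Env(M_0).\]
Their images commute, since they are generated by commuting projections.

\smallskip\noindent\underline{The real scalars agree.}
Let $\lambda\in\R$ and $\delta=\beta(\lambda)-\alpha(\lambda)$. This element commutes with both images. We show that $\delta=0$ by an Eilenberg swindle.

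We omit $\alpha$ from the notation for operators on $\ell^2$. Let $q_m$ be the projection onto $\epsilon_m$. Since $\bigvee_mq_m=1$ in $M$, considering right projections shows that
\begin{equation}\label{eq:normal}
yq_m=0\text{ for all }m\quad\Longrightarrow\quad y=0\qquad(y\in\Env(M_0)).
\end{equation}
Choose $t_m\in[-\frac12,\frac12]$ with $4^m\lambda-t_m\in\mathbb Z$, so that $\beta(t_m)-\alpha(t_m)=4^m\delta$. Let $u_{ij}$ be the matrix units of the first slot of $K$, and put $u=\beta(u_{12})$. In that slot choose projections $p_m$ with $u_{11}p_mu_{22}=t_mu_{12}$.

The join $d=\bigvee_m(q_m\wedge\beta(p_m))$ exists in $M$ and lies in $M_0$. It satisfies $dq_m=q_md=\beta(p_m)q_m$. Let $\Delta$ be the diagonal operator on $\ell^2$ with entries $t_m$, and put
\[Y=\beta(u_{11})\,d\,\beta(u_{22})-\Delta u.\qquad\text{Then}\qquad Yq_m=q_mY=4^m\delta u\,q_m.\]
Let $S$ be the shift $\epsilon_m\mapsto\epsilon_{m+1}$. Since $Sq_m=q_{m+1}S$, we get $S^*YSq_m=4Yq_m$ for all $m$. By (\ref{eq:normal}), $S^*YS=4Y$.

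Let $\Gamma$ be the operator sending $\epsilon_0$ to $\sum_m2^{-m}\epsilon_m$ and the other basis vectors to $0$. Then $\Gamma=q_0+\frac12S\Gamma$ and $q_0S=0$. Hence
\[\Gamma^*Y\Gamma=q_0Yq_0+\tfrac14\,\Gamma^*S^*YS\Gamma=\delta u\,q_0+\Gamma^*Y\Gamma.\]
So $\delta uq_0=0$. Conjugating by powers of $S$ gives $\delta uq_m=0$ for all $m$, and $\delta u=0$ by (\ref{eq:normal}). As $u_{12}u_{21}+u_{21}u_{12}=1$, we conclude that $\delta=0$.

\smallskip\noindent\underline{Returning to lattices.}
We now have a unital $*$-homomorphism $x\otimes y\mapsto\alpha(x)\beta(y)$ from
\[B(H_n)\otimes_\R B(K_n)\ \cong\ B(H_n\otimes K_n)\times B(\bar H_n\otimes K_n)\]
to $\Env(M_0)$. Its domain is a regular ring, so it restricts to a homomorphism $\Psi:N_n\to M_0$ (\S\ref{app:rings}). This satisfies
\[\Psi(P\boxtimes Q)=\alpha(P\otimes\ell^2\otimes E)\wedge\beta(Q\otimes E).\]
These elements commute with $c=\alpha(H_n)\wedge\beta(K_n)$. By Lemma \ref{lem:generate}, so does the whole image of $\Psi$. Take $\Phi_n=\Psi(-)\wedge c$.
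\end{proof}

By uniqueness, $\Phi_{n+1}$ extends $\Phi_n$. Put $z=\bigvee_n\Phi_n(1,0)$ and $\bar z=\bigvee_n\Phi_n(0,1)$. These are orthogonal, and their join is $\bigvee_n\alpha(H_n)\wedge\beta(K_n)=1$. So $\bar z=z'$.

Every element in the image of $\Phi_n$ is the join of an element below $z$ and an element below $z'$, so it commutes with $z$. Hence so does $\alpha(P)=\bigvee_m\alpha(P)\wedge\beta(K_m)$, for $P\subseteq H_n$. Such $P$ generate $\Lat(H)$ under complements and countable joins (\S\ref{app:hilbert}). So $z$ commutes with the image of $\alpha$, and likewise with that of $\beta$.

We can therefore treat the intervals $[0,z]$ and $[0,z']$ separately. The second case becomes the first when $H$ is replaced by $\bar H$. \emph{So we assume from now on that $z=1$.}

Let $V=\bigcup_nH_n\otimes K_n$. The maps $\Phi_n(-,0)$ combine to a map $\Phi_0$ on the finite-dimensional subspaces of $V$. It preserves finite joins, orthogonality and Sasaki maps, and its values have join $1$.

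\subsection{Passage to the limit}\label{sec:limit}

Let $(x_m)$ be an infinite orthonormal sequence in $V$, with closed span $X$. Call it \textbf{good} if there is a $\sigma$-homomorphism $\Lat(X)\to[0,\bigvee_m\Phi_0(x_m)]$ that agrees with $\Phi_0$ on the finite-dimensional subspaces of $\mathrm{span}(x_m)$. For instance, $(a_{2m}\otimes b_1)$ is good, by way of $P\otimes b_1\mapsto\alpha(P)\wedge\beta(b_1)$.

\begin{lemma}[Transport]\label{lem:transport}
Let $(x_m)$ and $(y_m)$ be infinite orthonormal sequences in $V$, orthogonal to each other. If $(x_m)$ is good, so is $(y_m)$.
\end{lemma}
\begin{proof}
Let $\Psi$ witness that $(x_m)$ is good. Let $W$ be the isometry $x_m\mapsto y_m$ of the closed spans. Put
\[x=\bigvee_m\Phi_0(x_m),\quad y=\bigvee_m\Phi_0(y_m),\quad \gamma=\bigvee_m\Phi_0(x_m+y_m),\quad G=\wh y\,\wh\gamma\,\wh x.\]
Let $Z\subseteq\mathrm{span}(x_1,\dots,x_k)$. By (S3), in computing $G(\Phi_0Z)$ we may drop from the three joins all terms with $m>k$. Hence $G(\Phi_0Z)=\Phi_0(WZ)$. In the same way $G^*(\Phi_0WZ)=\Phi_0Z$.

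Consider the set of $Z\in\Lat(X)$ with $G^*G(\Psi Z)\leq\Psi Z$. It is closed under countable joins by (S1). It is closed under complements, because $G^*G$ is self-adjoint and takes values below $x$. It contains the finite-dimensional subspaces of $\mathrm{span}(x_m)$. So it is all of $\Lat(X)$.

If $Z_1\perp Z_2$, it follows that $G^*G\Psi Z_1\perp\Psi Z_2$, that is, $G\Psi Z_1\perp G\Psi Z_2$. Thus $G\Psi W^{-1}$ preserves orthogonality and countable joins, and it sends the top element to $y$. It is the required $\sigma$-homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
Partition the basis $\{a_i\otimes b_j\}$ into sets $B_1,B_2,\dots$ with $|B_m|=m+3$ and $a_m\otimes b_1\in B_m$. Call a closed subspace $F\subseteq H\otimes K$ \emph{admissible} if $F=\{w_1,w_2,\dots\}^\perp$ for unit vectors $w_m\in\mathrm{span}\,B_m$. Note that $w_m$ can be chosen orthogonal to any $m+2$ given vectors.

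\smallskip\noindent\underline{Admissible subspaces.}
For such an $F$ we have $V=(V\cap F)\oplus\mathrm{span}(w_m)$, and $V\cap F$ is infinite-dimensional and dense in $F$. Choose an orthonormal sequence spanning $V\cap F$. Apply Lemma \ref{lem:transport} twice: from $(a_{2m}\otimes b_1)$ to $(w_{2m+1})$, and from there to the chosen sequence. We obtain a $\sigma$-homomorphism
\[\Psi_F:\Lat(F)\to\Big[0,\ \big(\textstyle\bigvee_m\Phi_0(w_m)\big)'\Big]\]
that agrees with $\Phi_0$ on the finite-dimensional subspaces of $V\cap F$.

For any non-zero $v\in H\otimes K$ put
\[\phi(v)=\Big(\bigvee_n\Phi_0\big((H_n\otimes K_n)\cap v^\perp\big)\Big)',\]
and put $\phi(0)=0$. Suppose that $0\neq v\in F$. Then $V\cap v^\perp$ is the sum of $\mathrm{span}(w_m)$ and $V\cap F\cap v^\perp$, and the latter is dense in $F\cap v^\perp$. So $\phi(v)'=\Psi_F(F\cap v^\perp)\vee\bigvee_m\Phi_0(w_m)$, and therefore
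\begin{equation}\label{eq:local}
\phi(v)=\Psi_F(\C v).
\end{equation}
Any two vectors lie in a common admissible $F$. Hence, by (\ref{eq:local}):
\begin{itemize}
\item $v_1\perp v_2$ implies $\phi(v_1)\perp\phi(v_2)$;
\item for each $t\in M$, the set $V_t=\{v:\phi(v)\leq t\}$ is a linear subspace;
\item $\phi(v)=\Phi_0(\C v)$ for $v\in V$.
\end{itemize}

\smallskip\noindent\underline{Each $V_t$ is closed.}
Let $v$ lie in the closure of $V_t$. We choose $y_m\in V_t$ and unit vectors $w_m\in\mathrm{span}\,B_m$ alternately.
\begin{itemize}
\item Take $y_m$ orthogonal to $w_1,\dots,w_{m-1}$, with $\|y_m-v\|<1/m$. This is possible by \S\ref{app:hilbert}, since $v$ is orthogonal to these vectors.
\item Take $w_m$ orthogonal to $v,y_1,\dots,y_m$.
\end{itemize}
The resulting admissible $F$ contains $v$ and all the $y_m$, and $\C v\leq\bigvee_m\C y_m$ in $\Lat(F)$. By (\ref{eq:local}), $\phi(v)\leq\bigvee_m\phi(y_m)\leq t$.

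\smallskip\noindent\underline{Conclusion.}
For $X\in\Lat(H\otimes K)$ put $\Phi(X)=\bigvee_k\phi(v_k)$, where $(v_k)$ is a dense sequence in $X$. By the previous step,
\[\Phi(X)\leq t\iff X\subseteq V_t.\]
So $\Phi$ is well defined and preserves joins. It also preserves orthogonality and extends $\Phi_0$, so that $\Phi(1)=1$. Hence it is a $\sigma$-homomorphism.

For $P\subseteq H_n$ we have $\Phi(P\otimes K)=\bigvee_m\alpha(P)\wedge\beta(K_m)=\alpha(P)$. Both sides are $\sigma$-homomorphisms in $P$, so the equation holds for all $P$. Likewise $\Phi(H\otimes Q)=\beta(Q)$. This proves existence.

By Lemma \ref{lem:generate} and \S\ref{app:hilbert}, the elements $P\boxtimes Q$ generate $\Lat(H\otimes K)\times\Lat(\bar H\otimes K)$ under complements and countable joins. This proves uniqueness.
\end{proof}

Write $\otimes_\sigma$ for the $\sigma$-complete OML freely generated by two commuting $\sigma$-homomorphic images. The theorem then reads
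\begin{center}
\fbox{$\Lat(H)\otimes_\sigma\Lat(K)\ \cong\ \Lat(H\otimes K)\times\Lat(\bar H\otimes K)$}
\end{center}

\begin{corollary}
In Theorem \ref{thm:hilbert}, suppose that $M$ is non-trivial and is generated by the images of $\alpha$ and $\beta$ under complements and countable joins. Then $M$ is isomorphic, compatibly with $\alpha$ and $\beta$, to $\Lat(H\otimes K)$, to $\Lat(\bar H\otimes K)$, or to their product.
\end{corollary}
\begin{proof}
The map $\Phi$ is onto. Suppose it kills a line in one factor. Any other line of that factor is the image of this one under at most two Sasaki maps, so it is killed too. Then the whole factor is killed, being a countable join of lines. Thus the kernel of $\Phi$ is zero or exactly one of the factors.
\end{proof}

\begin{remark}
Atomicity, the covering law and the existence of entangled atoms are thus consequences of orthomodularity, commutation and countable additivity. For real Hilbert spaces the same proof gives $\Lat(H\otimes K)$ alone, since there are no two factors to separate.
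\end{remark}

\begin{remark}
We note the limits of the result. Example \ref{ex:composites}.3 shows that it fails for two finite-dimensional factors. The $\sigma$-completeness of $M$ is a real hypothesis, since not every OML embeds in a $\sigma$-complete one \cite{Hi} (see \cite{HW} for the history of that problem). Finally, Sasaki maps need joins of non-commuting elements. So we answer the lattice form of the question in \cite{AB}, and not its original form for partial Boolean algebras.
\end{remark}

\appendix
\section{Background material}\label{app}

We collect the facts used above, first on lattices, then on rings, and last on Hilbert spaces. General references are \cite{Ka} and \cite{Be}.

\subsection{Orthomodular lattices and Sasaki maps}\label{app:sasaki}

An OML is an orthocomplemented lattice in which $a\leq b$ implies $b=a\vee(a'\wedge b)$. We write $a\perp b$ for $a\leq b'$. Elements $a,b$ \emph{commute} if $a=(a\wedge b)\vee(a\wedge b')$, or equivalently if $\wh a(b)\leq b$. The following facts are standard.
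\begin{itemize}
\item Pairwise commuting elements generate a Boolean subalgebra.
\item The elements commuting with a given $c$ form a subalgebra closed under existing joins. On it, $x\mapsto x\wedge c$ is a homomorphism to the OML $[0,c]$ that preserves those joins.
\item A map of OMLs preserving finite joins, orthogonality and $1$ is a homomorphism. A homomorphism with zero kernel is injective.
\end{itemize}

For $u=\wh{a_1}\cdots\wh{a_n}$ put $u^*=\wh{a_n}\cdots\wh{a_1}$ and $\supp\,u=u^*(1)$. Maps are ordered and joined pointwise.
\begin{description}
\item[(S1)] $u(x)\perp y$ iff $x\perp u^*(y)$. Hence $u$ preserves all existing joins, $u(x)=0$ iff $x\perp\supp\,u$, and $u=0$ iff $u^*=0$.
\item[(S2)] If $a$ and $b$ commute, then $\wh a(b)=a\wedge b$ and $\wh a\,\wh b=\wh{a\wedge b}$.
\item[(S3)] If $a\perp b$, then each of $\wh a$, $\wh b$, $\wh{a\vee b}$ lies below the join of the other two.
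\item[(S4)] $\supp(uv)=v^*(\supp\,u)$. If every factor of $u$ comes from an element commuting with those of $v$, then $uv=vu$ and $\supp(uv)=\supp\,u\wedge\supp\,v$.
\end{description}
Rules (S1) and (S2) are classical \cite{Fo,Ka}, and (S4) follows from (S2).

For (S3), let $w=\wh{a\vee b}(x)$. By (S2), $\wh a(w)=\wh a(x)$ and $\wh{a'}(w)=\wh b(x)$. By symmetry it suffices to prove
\[w\leq\wh a(w)\vee\wh{a'}(w)\qquad\text{and}\qquad\wh{a'}(w)\leq w\vee\wh a(w).\]
The element $s=\wh a(w)\vee\wh{a'}(w)$ commutes with $a$. By (S1), both $s'\wedge a$ and $s'\wedge a'$ are orthogonal to $w$, so $w\leq s$. The element $t=w\vee\wh a(w)$ satisfies $\wh a(t)=\wh a(w)\leq t$, so it commutes with $a$. Hence $\wh{a'}(w)\leq\wh{a'}(t)\leq t$.

\subsection{Rickart $*$-rings}\label{app:rings}

A unital $*$-ring $R$ is \emph{Rickart} if every $x$ has the same right annihilator as some projection (self-adjoint idempotent). This projection is the \emph{right projection} $\mathrm{RP}(x)$.

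The projections form an OML $\Proj\,R$, with $p'=1-p$ and $p\vee q=q+\mathrm{RP}(pq')$. Lattice commutation agrees with ring commutation. We have $\wh p(q)=\mathrm{RP}(qp)$, and so $\wh{p_1}\cdots\wh{p_n}(1)=\mathrm{RP}(p_n\cdots p_1)$.

If $y$ and $y^*$ commute with $x$, they commute with $\mathrm{RP}(x)$. So the commutant of a $*$-closed subset is Rickart, with the same right projections.

In a regular Rickart $*$-ring, such as a finite-dimensional $C^*$-algebra, $x$ and $\mathrm{RP}(x)$ are left multiples of each other. Hence a unital $*$-homomorphism from such a ring to a Rickart $*$-ring preserves right projections, and restricts to a homomorphism of OMLs.

\subsection{Hilbert spaces}\label{app:hilbert}

The ring $B(G\oplus G)$ is generated by its projections. Indeed, let $\|t\|\leq\frac12$ and $s=2t\,\big(1+\sqrt{1-4t^*t}\,\big)^{-1}$. The projection onto the graph of $s$ has off-diagonal entry $s(1+s^*s)^{-1}=t$. Cutting by the two coordinate projections, and taking sums and products, gives every matrix.

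A dense linear subspace of a Hilbert space meets each closed subspace of finite codimension in a dense subspace. Let $V$ be dense in $X$ and of countable dimension. Then each line $\C v$ is the complement of the join of countably many finite-dimensional subspaces of $V\cap v^\perp$, and each closed subspace is a countable join of lines. So the finite-dimensional subspaces of $V$ generate $\Lat(X)$ under complements and countable joins.

{\small
\begin{thebibliography}{HM03}
\bibitem[AB21]{AB} S.~Abramsky and R.~S.~Barbosa. The logic of contextuality. In \emph{CSL 2021}, LIPIcs 183, 2021.
\bibitem[Ae82]{Ae} D.~Aerts. Description of many separated physical entities without the paradoxes encountered in quantum mechanics. \emph{Found. Phys.} 12 (1982), 1131--1170.
\bibitem[AD78]{AD} D.~Aerts and I.~Daubechies. Physical justification for using the tensor product to describe two quantum systems as one joint system. \emph{Helv. Phys. Acta} 51 (1978), 661--675.
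\bibitem[Be72]{Be} S.~K.~Berberian. \emph{Baer $*$-Rings}. Springer, 1972.
\bibitem[CW12]{CW} A.~M.~Childs and N.~Wiebe. Hamiltonian simulation using linear combinations of unitary operations. \emph{Quantum Inf. Comput.} 12 (2012), 901--924.
\bibitem[Fo60]{Fo} D.~J.~Foulis. Baer $*$-semigroups. \emph{Proc. Amer. Math. Soc.} 11 (1960), 648--654.
\bibitem[FB93]{FB} D.~J.~Foulis and M.~K.~Bennett. Tensor products of orthoalgebras. \emph{Order} 10 (1993), 271--282.
\bibitem[FR81]{FR} D.~J.~Foulis and C.~H.~Randall. Empirical logic and tensor products. In \emph{Interpretations and Foundations of Quantum Theory}, Bibliographisches Institut, 1981.
\bibitem[HO85]{HO} H.~Hanche-Olsen. JB-algebras with tensor products are $C^*$-algebras. In Lecture Notes in Math. 1132, Springer, 1985, 223--229.
\bibitem[HW21]{HW} J.~Harding and Z.~Wang. Logical aspects of quantum structures. arXiv:2108.09819.
\bibitem[HM03]{HM} C.~Hermida and P.~Mateus. Paracategories I: internal paracategories and saturated partial algebras. \emph{Theoret. Comput. Sci.} 309 (2003), 125--156.
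\bibitem[Hi26]{Hi} J.~R.~Higuchi. A countable three-generated orthomodular lattice with no $\sigma$-complete embedding. arXiv:2610.14859.
\bibitem[Ka83]{Ka} G.~Kalmbach. \emph{Orthomodular Lattices}. Academic Press, 1983.
\bibitem[Ko15]{Ko} S.~Kochen. A reconstruction of quantum mechanics. \emph{Found. Phys.} 45 (2015), 557--590.
\bibitem[KS67]{KS} S.~Kochen and E.~P.~Specker. The problem of hidden variables in quantum mechanics. \emph{J. Math. Mech.} 17 (1967), 59--87.
\bibitem[Ma75]{Ma} T.~Matolcsi. Tensor product of Hilbert lattices and free orthodistributive product of orthomodular lattices. \emph{Acta Sci. Math. (Szeged)} 37 (1975), 263--272.
\bibitem[Na94]{Na} M.~Navara. An orthomodular lattice admitting no group-valued measure. \emph{Proc. Amer. Math. Soc.} 122 (1994), 7--12.
\bibitem[vN60]{vN} J.~von Neumann. \emph{Continuous Geometry}. Princeton University Press, 1960.
\bibitem[Pu85]{Pu} S.~Pulmannov\'a. Tensor product of quantum logics. \emph{J. Math. Phys.} 26 (1985), 1--5.
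\bibitem[Wi]{Wi} A.~Wilce. Quantum logic and probability theory. \emph{Stanford Encyclopedia of Philosophy}.
\bibitem[Ze78]{Ze} A.~Zecca. On the coupling of logics. \emph{J. Math. Phys.} 19 (1978), 1482--1485.
\end{thebibliography}
}

\end{document}
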